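\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\bibpunct{(}{)}{;}{a}{,}{,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\mG}{\mathcal G}
\newcommand{\ind}{\mathbf 1}

\title{\bf Geyer's Monotone and Convex Estimators Are Strongly Consistent for Every Square-Integrable Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Initial sequence estimators are a standard way to attach a standard error to a Markov chain Monte Carlo average. Geyer showed in 1992 that they are asymptotically conservative, and left open whether they are consistent when the autocovariances are only assumed to be summable. We prove that the initial monotone and initial convex sequence estimators are strongly consistent for every square-integrable function of every Harris ergodic reversible chain, from any starting distribution. No mixing rate and no moment beyond the second is needed. The same holds for the initial positive sequence estimator once an arbitrarily small fixed fraction of its last terms is dropped; we do not settle the case where none is dropped. The proof rests on a maximal inequality for the Bartlett variance estimator over all batch sizes, which also validates data-driven batch sizes. We obtain this inequality from a new uniform law of large numbers for reversible chains, by optimizing the size of subsamples under a budget.
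\end{abstract}

\section{Introduction}

A Markov chain Monte Carlo (MCMC) average is of little use without a standard error. When the chain is reversible, the average satisfies a central limit theorem as soon as its asymptotic variance $\sigma^2$ is finite \citep{kv}. This variance is an infinite sum of autocovariances, and it has to be estimated from the same run.

Batch means and spectral estimators truncate the sum at a batch size $b$. They are strongly consistent for suitable deterministic $b$, under conditions that include a mixing rate or a strong invariance principle \citep{damerdji,fj}. In practice $b$ is chosen from the data, usually by minimizing an estimated mean square error \citep{andrews,lvf}. Consistency is known for random batch sizes that stay comparable to a deterministic sequence, under mixing-type conditions \citep{djd}.

\cite{geyer} proposed to let the autocovariances choose the truncation point. For a reversible chain, the sums of adjacent pairs of autocovariances form a nonnegative, nonincreasing and convex sequence. This leads to three estimators:
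\begin{itemize}
\item the initial positive sequence estimator, which stops at the first sample pair that is not positive;
\item the initial monotone sequence estimator, which also replaces each retained pair by the minimum so far;
\item the initial convex sequence estimator, which uses the greatest convex minorant instead.
\end{itemize}
They need no tuning, and they underlie the effective sample size reported by Stan \citep{stan}. Geyer proved that their lower limit is at least $\sigma^2$ almost surely. He left the following question open.
\begin{center}
\textit{Are initial sequence estimators consistent\\ if only summability of the autocovariances is assumed?}
\end{center}
The multivariate versions of \cite{kosorok} and \cite{dj} come with one-sided guarantees of the same kind. \cite{bs} record that only the lower bound is known. They construct a different shape-constrained estimator, which has a tuning parameter, and prove its strong consistency for geometrically ergodic chains. \cite{bv} also list strong consistency as open.

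In this paper we answer the question affirmatively for the monotone and convex estimators, in the almost sure sense and for every square-integrable function. The difficulty is that the truncation point is chosen after the whole path has been seen. With only two moments and no mixing rate, rare excursions can occur at many time scales, and a union bound over the scales diverges. We remove this loss by proving that the expected maximum of the Bartlett estimator over \emph{all} batch sizes is bounded.

One step of our proof resembles the approach of \cite{mlw}. They write the error of a subsampled variance estimator as a short sum of terms in its hyperparameters, and minimize that sum under a budget. We also minimize a short sum of error terms. At each scale we cut the path into segments, treat the number of available segments as a budget, and group the segments into subsamples. The resulting error has three terms, and its minimum is summable over the scales. One of the terms comes from a uniform law of large numbers that holds for reversible chains and fails for general martingales.

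Section 2 defines the estimators and states the main results. Section 3 presents the uniform law and the choice of hyperparameters. Section 4 concludes. All proofs are in Appendix A.

We write $\|\cdot\|_p$ for the $L^p$ norm and $\pi h=\int h\,d\pi$. The letters $C$ and $c$ denote positive constants that may change from line to line. For a finite vector $x=(x_1,\dots,x_n)$, extended by zero, let
\[
B_b(x)=\sum_{s,t}\Big(1-\frac{|s-t|}{b}\Big)_+x_sx_t=\frac1b\sum_{t}(x_{t+1}+\dots+x_{t+b})^2 .
\]
Then $B_b^{1/2}$ is a seminorm, it is invariant under reversal of $x$, and $B_b^{1/2}(x)\le\sum_t|x_t|$.

\section{Variance Estimators for Reversible Chains}

Let $(X_t)$ be a Markov chain on a Polish space, with kernel $P$ and stationary law $\pi$. Let $g$ be the function of interest and put $f=g-\pi g$. We use two conditions.
\begin{itemize}
\item[(C1)] (Chain Condition) The kernel $P$ is $\pi$-reversible, aperiodic and positive Harris recurrent. The function $g\in L^2(\pi)$ is not almost surely constant.
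\item[(C2)] (Variance Condition) The asymptotic variance $\sigma^2$ in \eqref{eq:sigma} is finite.
\end{itemize}
Under (C1), $P^t(x,\cdot)\to\pi$ in total variation for every $x$. By the spectral theorem, $\gamma_k=\pi(fP^kf)=\int x^kF(dx)$ for a finite measure $F$, and $F$ is concentrated on $(-1,1)$ because $P^kf\to0$ in $L^2(\pi)$. Hence
\[
\Gamma_j=\gamma_{2j}+\gamma_{2j+1}=\int x^{2j}(1+x)F(dx)
\]
is convex in $j$ and decreases to zero. The asymptotic variance is
\begin{equation}\label{eq:sigma}
\sigma^2=-\gamma_0+2\sum_{j\ge0}\Gamma_j=\int\frac{1+x}{1-x}F(dx)\in(0,\infty].
\end{equation}
Condition (C2) is the condition of \cite{kv}. It holds whenever the autocovariances are summable.

Given $X_1,\dots,X_n$, let $\bar g=n^{-1}\sum_tg(X_t)$ and
\[
\wh\gamma_k=n^{-1}\sum_{t=1}^{n-k}\{g(X_t)-\bar g\}\{g(X_{t+k})-\bar g\},\qquad \wh\Gamma_j=\wh\gamma_{2j}+\wh\gamma_{2j+1},
\]
with $\wh\gamma_k=0$ for $k\ge n$. By the ergodic theorem, $\wh\gamma_k\to\gamma_k$ almost surely for each fixed $k$.

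\subsection{Batch means}

The Bartlett estimator with batch size $b$ is
\[
\wh\sigma^2(b)=\wh\gamma_0+2\sum_{k=1}^{b-1}\Big(1-\frac kb\Big)\wh\gamma_k=n^{-1}B_b\big(g(X_1)-\bar g,\dots,g(X_n)-\bar g\big).
\]
Up to end effects, it is the overlapping batch means estimator. Our basic inequality concerns its martingale part.

\begin{theorem}\label{th:max}
Let the chain be stationary and satisfy (C1). Let $D_t=d(X_{t-1},X_t)$ satisfy $E(D_1\mid X_0)=0$ and $ED_1^2<\infty$. There is a universal constant $C$ such that, for every $n$,
\[
E\sup_{b\ge1}B_b(D_1,\dots,D_n)\le Cn\,ED_1^2 .
\]
\end{theorem}
\noindent
For each fixed $b$ the expectation of $B_b$ is exactly $nED_1^2$. Choosing the batch size with hindsight therefore costs only a constant factor. This yields consistency uniformly in the batch size.

\begin{theorem}\label{th:unif}
Assume (C1) and (C2), and let the initial distribution be arbitrary.
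\begin{itemize}
\item[(i)] For every $\ve\in(0,1)$, almost surely,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\max_{K\le b\le n^{1-\ve}}|\wh\sigma^2(b)-\sigma^2|=0 .
\]
\item[(ii)] If $K_n\to\infty$, $K_n\le L_n$ and $L_n/n\to0$, then $\max_{K_n\le b\le L_n}|\wh\sigma^2(b)-\sigma^2|\to0$ in probability.
\end{itemize}
\end{theorem}

\subsection{Initial sequence estimators}

Let $m=\min\{j\ge0:\wh\Gamma_j\le0\}$ and $V_J=-\wh\gamma_0+2\sum_{j<J}\wh\Gamma_j$. Let $(\wh\Gamma^c_0,\dots,\wh\Gamma^c_m)$ be the greatest convex minorant of $(\wh\Gamma_0,\dots,\wh\Gamma_{m-1},0)$. The three estimators are
\[
\wh\sigma^2_{\rm pos}=V_m,\qquad
\wh\sigma^2_{\rm mono}=-\wh\gamma_0+2\sum_{k<m}\min_{j\le k}\wh\Gamma_j,\qquad
\wh\sigma^2_{\rm conv}=-\wh\gamma_0+2\sum_{k<m}\wh\Gamma^c_k .
\]
The minorant is nonnegative and ends at zero, so it is nonincreasing. Thus $\wh\sigma^2_{\rm conv}\le\wh\sigma^2_{\rm mono}\le\wh\sigma^2_{\rm pos}$. The following is our main result.

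\begin{theorem}\label{th:main}
Assume (C1), and let the initial distribution be arbitrary. Then, almost surely,
\[
\wh\sigma^2_{\rm mono}\to\sigma^2,\qquad\wh\sigma^2_{\rm conv}\to\sigma^2,\qquad V_{\lceil\alpha m\rceil}\to\sigma^2\quad\mbox{for every fixed }\alpha\in(0,1).
\]
\end{theorem}
\noindent
Condition (C2) is not assumed here. If $\sigma^2=\infty$, the estimators tend to infinity. If $\sigma^2<\infty$, then $\bar g\pm z\,\wh\sigma_{\rm mono}/\sqrt n$, with $z$ a normal quantile, is an asymptotically exact confidence interval under the same hypothesis as the central limit theorem itself. The theorem covers unbounded functions of chains that mix arbitrarily slowly.

\section{A Uniform Law and Optimal Subsampling}

\subsection{A uniform law for reversible chains}

The following result says that thresholds cannot be exploited with hindsight along a reversible chain.

\begin{theorem}\label{th:gc}
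Let $(\xi_i)_{i\ge0}$ be a stationary reversible Markov chain with respect to a filtration $(\mG_i)$, and let $\Theta$ be a finite ordered set. Let $G_i$ be a $\mG_i$-measurable random nondecreasing function from $\Theta$ to $[0,1]$. Suppose that $E\{G_i(\theta)\mid\mG_{i-1}\}=\bar G_{\xi_{i-1}}(\theta)$, where $x\mapsto\bar G_x$ does not depend on $i$. Then, for a universal constant $C$ and every $w\ge1$,
\[
E\max_{\theta\in\Theta}\Big|\sum_{i=1}^w\{G_i(\theta)-\bar G_{\xi_{i-1}}(\theta)\}\Big|^3\le Cw^{8/3}.
\]
\end{theorem}
\noindent
The maximum is thus of order at most $w^{8/9}$, whatever the size of $\Theta$ and however slowly the chain mixes.

For general martingales it can be of order $w$, by the binary search example of online learning \citep{littlestone,rst}. Take independent signs $\epsilon_i$, put $h_i=\sum_{j<i}\epsilon_j2^{-j}$, and let $G_i(\theta)=\ind\{\epsilon_i=1,\,h_i\le\theta\}$. At $\theta=h_{w+1}$ the centered sum is half the number of positive signs. Reversibility excludes this behavior through an identity for an exchangeable pair of distribution functions. A related identity, for a homeomorphism and its inverse, appears in \cite{dknp}.

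\subsection{Optimal hyperparameters}\label{sec:opt}

The proof of Theorem \ref{th:max} decomposes $B_b$ into contributions from different scales. At a given scale, an excursion of the chain supplies about $K$ segments, where $K$ is a power of two. We control their contribution with two hyperparameters:
\begin{itemize}
\item $w$, the number of segments in a subsample;
\item $r$, the accuracy with which the contribution of a segment is approximated by a function of bounded variation.
\end{itemize}
The relative error, uniformly in the batch size, is at most a constant times
\begin{equation}\label{eq:err}
\mathrm{Err}(w,r)=\frac{r^{11}}{w^{1/9}}+\frac1r+\Big(\frac wK\Big)^{1/2}.
\end{equation}
The first term comes from Theorem \ref{th:gc}, and the second is the approximation error. The third is the price of subsamples that do not fit in the budget $K$. Balancing the terms gives
\begin{equation}\label{eq:opt}
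w^*=\lceil K^{54/55}\rceil,\qquad r^*=(w^*)^{1/108},\qquad\mathrm{Err}(w^*,r^*)\le CK^{-1/110}.
\end{equation}
The exponent is small, but it makes the errors summable over $K=1,2,4,\dots$. This is why no logarithm is lost.

Theorem \ref{th:unif} in turn justifies optimizing the batch size itself. Under stronger conditions the mean square error of $\wh\sigma^2(b)$ is about $c_1/b^2+c_2b/n$, which is minimized at $(2c_1n/c_2)^{1/3}$ \citep{fj}. Suppose that $c_1$ and $c_2$ are estimated from the same run by any method, and that the resulting batch size is clipped to $[\log n,n^{0.9}]$. The estimator is then strongly consistent under (C1) and (C2) alone, even when $c_1$ is infinite.

\section{Conclusion}

We have shown that the initial monotone and convex sequence estimators are strongly consistent for all square-integrable functions of a Harris ergodic reversible chain. This answers Geyer's question for these two estimators.

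For the initial positive sequence estimator the answer is incomplete. Theorem \ref{th:main} covers $V_{\lceil\alpha m\rceil}$ for every $\alpha<1$, but not $V_m$. Our method compares a partial sum with an average of later partial sums, and no later ones are available at $m$. We also give no rates, and we treat only a single chain and a scalar function.

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{th:gc}}

Assume $w\ge2$. Place $\Theta$ inside $(0,1)$, set $G_i(0)=0$ and $G_i(1)=1$, and interpolate linearly. All functions of $\theta$ below are then Lipschitz on $[0,1]$. Let $\beta=1-1/w$ and
\[
F_x=(1-\beta)\sum_{k\ge0}\beta^kE(\bar G_{\xi_k}\mid\xi_0=x).
\]
Each $F_x$ is a distribution function. Since $F_x=(1-\beta)\bar G_x+\beta E(F_{\xi_1}\mid\xi_0=x)$, we have $|E(F_{\xi_1}-F_{\xi_0}\mid\xi_0)|\le1/w$.

\medskip\noindent{\bf Step 1: $F$ moves slowly in the supremum norm.}
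Put $\Delta=F_{\xi_1}-F_{\xi_0}$ and $\Sigma=F_{\xi_1}+F_{\xi_0}$. As $\Delta(0)=\Delta(1)=0$, integration by parts gives
\[
\int\Delta F_{\xi_0}\,dF_{\xi_0}+\int(-\Delta)F_{\xi_1}\,dF_{\xi_1}=-\frac12\int\Delta\,d(\Delta\Sigma)=-\frac14\int\Delta^2d\Sigma .
\]
By reversibility, the two terms on the left have the same expectation. Conditioning the first on $\xi_0$ bounds this expectation in absolute value by $1/(2w)$. Hence $E\int\Delta^2d\Sigma\le4/w$. Since $|d\Delta|\le d\Sigma$,
\begin{equation}\label{eq:stable}
E\max_\theta|\Delta|^3\le3E\int\Delta^2|d\Delta|\le12/w .
\end{equation}

\noindent{\bf Step 2: an integrated second moment.}
Let $z_i=G_i-\bar G_{\xi_{i-1}}$, $Z_t=\sum_{i\le t}z_i$, and $\Lambda=\sum_{i\ge1}\beta^i(G_i+\bar G_{\xi_{i-1}})$. The measure $d\Lambda$ has mass at most $2w$. Also $|dZ_w|\le4\,d\Lambda$, because $\beta^w\ge1/4$. Therefore
\[
E\max_\theta|Z_w|^3\le12\,E\int Z_w^2\,d\Lambda\le12\Big\{2w^2+2\sum_{t\le w}E\int z_tZ_{t-1}\,d\Lambda\Big\}.
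\]
The terms of $\Lambda$ with $i>t$ have conditional expectation $2w\beta^{t+1}F_{\xi_t}$ given $\mG_t$. So $E(\Lambda\mid\mG_t)$ is a $\mG_{t-1}$-measurable function plus
\[
\rho_t=\beta^tG_t+2w\beta^{t+1}(F_{\xi_t}-F_{\xi_{t-1}}).
\]
The first part contributes zero, because $E(z_t\mid\mG_{t-1})=0$. The function $z_tZ_{t-1}$ vanishes at $0$ and $1$ and has total variation at most $4w$. Integration by parts and \eqref{eq:stable} give
\[
\Big|E\int z_tZ_{t-1}\,d\Lambda\Big|\le4w\,E\max_\theta|\rho_t|\le4w\{1+2w(12/w)^{1/3}\}.
\]
Summing over $t\le w$ completes the proof. \qed

\subsection{Proof of Theorem \ref{th:max}}

All constants in this proof are universal. Assume $ED_1^2>0$, and put
\[
M_t=\sum_{s=1}^tD_s,\qquad q(x)=E(D_1^2\mid X_0=x),\qquad A=\sum_{t=0}^{2n-1}q(X_t).
\]
Thus $EA=2nED_1^2$. Let $H_t$ and $U_t$ be independent uniform variables on $(0,1)$, independent of the chain. Let $\mG_t$ be generated by $(X_s,H_s,U_s)$, $s\le t$.

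\medskip\noindent{\bf Step 1: random batches.}
Call $t$ a \emph{$\theta$-cut} if $H_t>\theta$. The $\theta$-cuts in $(0,n)$ divide $[0,n]$ into pieces. Let $Q(\theta)$ be the sum of the squared increments of $M$ over these pieces. Given the chain, the mean of $Q(\theta)$ is $\sum_{s,t\le n}\theta^{|s-t|}D_sD_t$.

For $\theta=1-1/b$, the Fourier transform of $\theta^{|k|}$ is at least $\frac12\min\{b,1/(b\omega^2)\}$ on $[-\pi,\pi]$. That of $(1-|k|/b)_+$ is at most $\pi^2\min\{b,1/(b\omega^2)\}$. By Parseval's identity, $B_b(D_1,\dots,D_n)$ is at most $2\pi^2$ times the above conditional mean. It therefore suffices to prove
\begin{equation}\label{eq:goal}
E\max_{\theta\in\Theta}Q(\theta)\le C\,EA\qquad\mbox{for every finite }\Theta\subset[0,1).
\end{equation}

\noindent{\bf Step 2: scales.}
For $j\in\mathbb Z$, call $t$ a \emph{$j$-mark} if $2^jU_t<q(X_t)$. Given the chain, this has probability $p_j(X_t)$, where $p_j=\min(1,2^{-j}q)$. A \emph{segment} is the stretch from one $j$-mark to the next. A \emph{joint} is a $(j-1)$-mark that is not a $j$-mark.

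Any time that is not a $j$-mark has $q(X_t)<2^j$. Moreover $p_{j-1}\le2p_j$. So, given its state, a time is a joint with probability at most $p_j$, and a $(j-1)$-mark is a joint with probability at most $1/2$.

Let $\tau$ be a stopping time and $\tau'$ the next $j$-mark. Then
\begin{equation}\label{eq:basic}
E\Big\{\sum_{\tau<t\le\tau'}p_j(X_t)\,\Big|\,\mG_\tau\Big\}\le1,\qquad
E\Big\{\max_{\tau\le t\le\tau'}(M_t-M_\tau)^2\,\Big|\,\mG_\tau\Big\}\le4\{q(X_\tau)+2^j\}.
\end{equation}
The first sum is the compensator of the number of $j$-marks in $(\tau,\tau']$. The second bound follows from the first by Doob's inequality, since $q(X_t)=2^jp_j(X_t)$ for $\tau<t<\tau'$.

Define $Q_j(\theta)$ like $Q(\theta)$, but divide $[0,n]$ at the $j$-marks as well. For large $j$ we have $Q_j=Q$. For very negative $j$ we have $Q_j=\sum_{t\le n}D_t^2$, because $D_{t+1}=0$ when $q(X_t)=0$. Removing the joints one at a time from left to right gives
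\begin{equation}\label{eq:tele}
Q_j(\theta)-Q_{j-1}(\theta)=2\sum_{{\rm joints}\ \tau\in(0,n)}L_\tau(\theta)R_\tau(\theta)\ind\{H_\tau\le\theta\}.
\end{equation}
Here $L_\tau$ is the increment of $M$ up to $\tau$ from the last earlier $\theta$-cut or $j$-mark, or from $0$ if there is none in $(0,\tau)$. Likewise $R_\tau$ is the increment from $\tau$ to the next $\theta$-cut or $(j-1)$-mark, stopped at $n$. We must bound the sum over $j$ of the expected maxima of the absolute value of \eqref{eq:tele}.

\medskip\noindent{\bf Step 3: one segment.}
Fix $j$, and consider a segment that starts in state $x$. Let $z(\theta)$ be the sum in \eqref{eq:tele} over its joints, without stopping at $n$. Put $v(x)=1+2^{-j}q(x)$.

\begin{lemma}\label{le:seg}
Conditionally on the start of the segment, the following hold.
\begin{itemize}
\item[(a)] $Ez(\theta)=0$ for each $\theta$.
\item[(b)] There is a variable $e$ with $Ee^2\le C4^jv(x)$ that bounds $\max_\theta|z|$, also when the segment is stopped at $n$.
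\item[(c)] For each $r\ge1$ there is a random function $z'$, determined by the segment, whose supremum norm and total variation are at most $C2^jr^{11}$, and such that $E\max_\theta|z-z'|\le C2^jv(x)/r$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, take $j=0$, and write $v=v(x)$. Let $\nu$ be the number of joints. They divide the segment into parts $0,\dots,\nu$. Let $\omega_l$ be the largest deviation of $M$ on part $l$ from its value at the start of that part, with $\omega_l=0$ for $l>\nu$.

At the start of each part, the conditional probability of a further joint is at most $1/2$. By \eqref{eq:basic}, applied to the $(j-1)$-marks, the conditional mean of $\omega_l^2$ at the start of part $l$ is at most $6$ for $l\ge1$, and at most $4v$ for $l=0$. Hence $\Pr(\nu\ge l)\le2^{-l}$ and $E\omega_l^2\le C2^{-l}v$. For $k<l$,
\[
E(\omega_k\omega_l)^2\le6E(\omega_k^2;\,\nu\ge l)\le6\cdot2^{-(l-k-1)}E\omega_k^2\le C2^{-l}v .
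\]
So $e=4\sum_{k<l}\omega_k\omega_l$ and $\Omega=\sum_l\omega_l$ both have second moment at most $Cv$. This gives (b). Part (a) follows by optional stopping, since $E(R_\tau\mid\mG_\tau)=0$.

For (c) we use the step approximation familiar from variation inequalities for martingales \citep{px}. Let $\eta=r^{-3}$. Let $M'$ start at the same value as $M$, and be reset to $M$ whenever $|M-M'|$ would exceed $\eta$. Let $J$ be the number of resets in the segment. The increments of $M$ between resets are orthogonal, so $\eta^2EJ\le v$. On the event
\[
\{\nu\le r,\ \Omega\le r,\ J\le r^8\},
\]
define $z'$ like $z$ with $M'$ in place of $M$. Off this event, put $z'=0$. The complement of the event has probability at most $Cv/r^2$.

On the event, $|z-z'|\le C\nu\Omega\eta\le C/r$. The endpoints that define $L_\tau$ and $R_\tau$ are monotone in $\theta$. So each of the two factors, computed from $M'$, is bounded by $2\Omega$ and changes at most $J$ times. The supremum norm and variation of $z'$ are therefore at most $C\nu\Omega^2(J+1)\le Cr^{11}$. Off the event, use (b) and the Cauchy--Schwarz inequality.
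\end{proof}

\noindent{\bf Step 4: segments inside large excursions.}
Let $\lambda(x)$ be the smallest $u\ge0$ such that $\Pr\{\sum_{t=0}^{n-1}q(X_t)>u\mid X_0=x\}\le1/2$. For $l\in\mathbb Z$ put
\[
S_l=\{x:2^l<\lambda(x)\le2^{l+1}\},\qquad a_l=n\,\pi(q\ind_{S_l}),\qquad c_l=2^l\Pr(A>2^l).
\]
Then $\sum_l(a_l+c_l)\le3EA$. By the strong Markov property, the chain visits $S_l$ during $[0,n)$ with probability at most $2\Pr(A>2^l)$.

Fix $l\ge j$ with $a_l>0$, and put $K=2^{l-j}$. Call a $j$-mark \emph{selected} if its state lies in $S_l$. Let $N$ be the number of selected marks in $[0,n)$. Let $z_i$ and $e_i$ belong to the segment that starts at the $i$th selected mark from time $0$ on. Let $T_{jl}$ be the maximum over $\theta$ of the absolute contribution of the first $N$ of these segments to \eqref{eq:tele}. Only the last of them can be stopped at $n$.

Split the indices $1,\dots,N-1$ into consecutive groups of size $w$, starting in a given residue class modulo $w$. At most $2w$ of the $N$ indices are left over. Averaging over the residue class gives
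\begin{equation}\label{eq:groups}
T_{jl}\le\frac1w\sum_{i\le N}\max_\theta|z_i+\dots+z_{i+w-1}|+\Big(2w\sum_{i\le N}e_i^2\Big)^{1/2}.
\end{equation}

Write $p=p_j\ind_{S_l}$. Start the chain at a selected mark whose state has law proportional to $p\pi$, and let $\xi_0,\xi_1,\dots$ be the states at successive selected marks. The law of $(\xi_0,\xi_1)$ is obtained by summing over $t\ge1$ the path measures
\[
\pi(dx_0)P(x_0,dx_1)\cdots P(x_{t-1},dx_t)\;p(x_0)p(x_t)\prod_{0<s<t}\{1-p(x_s)\},
\]
each of which is invariant under reversal. So $(\xi_i)$ is stationary and reversible. The segment that starts at $\xi_{i-1}$ ends no later than $\xi_i$ is reached.

Write $z=(z'-Ez')+(z-z')-E(z-z')$, with expectations conditional on the start of the segment. The function $z'$ is a difference of two nondecreasing functions bounded by $C2^jr^{11}$. Theorem \ref{th:gc} and Lemma \ref{le:seg} now show that, under this starting law,
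\[
E\max_\theta|z_1+\dots+z_w|\le C2^j(r^{11}w^{8/9}+w/r)\,Ev(\xi_0).
\]
Return to the stationary chain. By the Markov property, the expected sum over the selected marks in $[0,n)$ of a functional of the future is $n\pi(p)$ times its mean under the above starting law. Moreover
\[
n\pi(p)Ev(\xi_0)=n\pi(pv)\le2^{1-j}a_l .
\]
The first term of \eqref{eq:groups} thus has mean at most $C(r^{11}w^{-1/9}+1/r)a_l$. Similarly $E\sum_{i\le N}e_i^2\le C2^ja_l$. Since $\Pr(N\ge1)\le2^{1-l}c_l$, the Cauchy--Schwarz inequality bounds the mean of the second term by $C(w/K)^{1/2}(a_lc_l)^{1/2}$.

Hence $ET_{jl}\le C\,\mathrm{Err}(w,r)(a_l+c_l)$, with $\mathrm{Err}$ as in \eqref{eq:err}. The choice \eqref{eq:opt} gives
\begin{equation}\label{eq:heavy}
\sum_l\sum_{j\le l}ET_{jl}\le C\sum_l(a_l+c_l)\sum_{j\le l}2^{-(l-j)/110}\le C\,EA .
\end{equation}

\noindent{\bf Step 5: the remaining joints.}
For fixed $j$, call a time \emph{light} if $\lambda(X_t)\le2^j$. Let $I_t^j=1$ if $[0,t)$ contains no $j$-mark or if its last $j$-mark is light, and let $I_t^j=0$ otherwise. The joints not covered by Step 4 are those with $I^j_\tau=1$. Put
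\[
M^*_t=\max_{0\le s\le t}|M_s|,\qquad W_j=\sum_{0<t<n}I_t^j\,p_j(X_t).
\]
At a joint, $|L_\tau|\le2M^*_\tau$, and $E(\max_\theta|R_\tau|\mid\mG_\tau)\le C2^{j/2}$ by \eqref{eq:basic}. Also $I_t^j$ is $\mG_{t-1}$-measurable, and $t$ is a joint with conditional probability at most $p_j(X_t)$ given $\mG_{t-1}$ and $X_t$. The total expected contribution of these joints, over all $j$, is therefore at most
\begin{equation}\label{eq:light}
C\,E\Big(M_n^*\sum_j2^{j/2}W_j\Big)\le C(EA)^{1/2}\Big\|\sum_j2^{j/2}W_j\Big\|_2 .
\end{equation}

We claim that, after any stopping time, the rest of the sum $W_j$ has conditional mean at most $3$. By \eqref{eq:basic}, the stretch up to the next $j$-mark contributes at most $1$ in mean, and so does each segment begun by a later light $j$-mark. It remains to show that the expected number of later light $j$-marks before $n$ is at most $2$.

Their compensator is the sum of $\beta_t=p_j(X_t)\ind\{t\mbox{ is light}\}$. Let $t_1$ be the first later light time. Let $t_{i+1}$ be the first time at which $\sum_{t_i\le t\le t_{i+1}}\beta_t>1$. Each $t_i$ is light, and $\beta_t\le\min\{1,2^{-j}q(X_t)\}$. By the definition of $\lambda$, we have $\Pr(t_{i+1}<n\mid\mG_{t_i})\le1/2$. The compensator is at most the number of $t_i$ below $n$, whose mean is at most $2$. This proves the claim.

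The summands of $W_j$ are at most $1$. The claim and Markov's inequality therefore give $\Pr(W_j>u+7)\le\Pr(W_j>u)/2$ for all $u\ge0$. Since $W_j\le2^{-j}A$, it follows that
\[
E(W_j-1)_+^k\le C\Pr(A>2^j)=C2^{-j}c_j,\qquad1\le k\le4 .
\]
For $i\le j$, H\"older's inequality with exponents $4$ and $4/3$ yields
\[
2^{(i+j)/2}E\{(W_i-1)_+(W_j-1)_+\}\le C2^{-(j-i)/4}c_i^{1/4}c_j^{3/4}\le C2^{-(j-i)/4}(c_i+c_j).
\]
Hence $\|\sum_j2^{j/2}(W_j-1)_+\|_2^2\le C\,EA$. Finally,
\[
W_j\le\min(1,2^{-j}A)+(W_j-1)_+,\qquad\sum_j2^{j/2}\min(1,2^{-j}A)\le CA^{1/2}.
\]
So \eqref{eq:light} is at most $C\,EA$. Together with \eqref{eq:tele} and \eqref{eq:heavy}, this proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{th:unif}}

Convergence in total variation implies an exact coupling: the chain can be constructed together with a stationary copy, so that the two agree from some finite time on \citep[Chapter 6]{thorisson}. Changing finitely many observations changes $\{\wh\sigma^2(b)\}^{1/2}$ by $O(n^{-1/2})$, uniformly in $b\le n$. We may therefore assume stationarity.

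Write $Y_t=f(X_t)$, $S_k=Y_1+\dots+Y_k$, and $B_{b,n}(x)=B_b(x_1,\dots,x_n)$. Let $\mathcal D$ be the set of functions $d$ allowed in Theorem \ref{th:max}. Call $d(X_{t-1},X_t)$ the \emph{forward} and $d(X_t,X_{t-1})$ the \emph{backward} sequence of $d$. By time reversal, Theorem \ref{th:max} and Doob's inequality apply to both.

\begin{lemma}\label{le:as}
Let $D$ be the forward or backward sequence of some $d\in\mathcal D$, and let $\ve\in(0,1)$. Then $\max_{b\le n^{1-\ve}}|n^{-1}B_{b,n}(D)-ED_1^2|\to0$ almost surely.
\end{lemma}

\begin{proof}
Let $n_i=\exp\{(1+\ve/2)^i\}$ and $u_i=n_i^{\ve/16}$. For $n_i\le n<n_{i+1}$, split $d$ according to the events
\[
|d|\le u_i,\qquad u_i<|d|\le n_{i+1},\qquad|d|>n_{i+1},
\]
and subtract from each part its conditional mean given the first argument. This gives $D=D'+D''+D'''$, with all three parts generated by functions in $\mathcal D$.

{\it The bounded part.} We have $|D'|\le2u_i$. Two applications of Burkholder's inequality give, for $k\ge2$ and $b\le n^{1-\ve}$,
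\[
n^{-1}\|B_{b,n}(D')-B_{1,n}(D')\|_k\le C_ku_i^2(b/n)^{1/2}\le C_kn^{-3\ve/8}.
\]
For large $k$ the resulting probabilities are summable over $b$ and $n$. For any fixed $u$ and large $i$, $|D_t-D'_t|$ is at most $|D_t|\ind\{|D_t|>u\}$ plus its conditional mean. The second moment of this bound tends to zero as $u\to\infty$. By the ergodic theorem, $n^{-1}B_{1,n}(D')\to ED_1^2$.

{\it The middle part.} Let $L=\lceil n_i^{1-\ve/2}\rceil$, so that $n^{1-\ve}\le L\le n$ for large $i$. Restrict $D''$ to the block $((k-1)L,(k+1)L]$. Let $\Psi_k$ be the supremum of $B_b$ for this block plus its largest squared sum over a subinterval. By Theorem \ref{th:max} and Doob's inequality,
\[
E\Psi_k\le CL\,E(D_1^2;\,u_i<|D_1|\le n_{i+1}).
\]
For $b\le L$, every window of length $b$ lies in a block, and at most $2b$ windows are cut by the ends of $[1,n]$. Hence $B_{b,n}(D'')\le2\sum_{k\le2n/L}\Psi_k$. The sequence $(\Psi_k)$ is stationary, so the maximal ergodic inequality gives, for $\eta>0$,
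\[
\Pr\Big\{\max_{n_i\le n<n_{i+1}}\ \max_{b\le L}n^{-1}B_{b,n}(D'')>\eta\Big\}\le\frac C\eta\,E(D_1^2;\,u_i<|D_1|\le n_{i+1}).
\]
Each real number lies in a bounded number of the intervals $(u_i,n_{i+1}]$. So these probabilities are summable in $i$.

{\it The large part.} Almost surely, $\max_{t\le n}|D_t|\le n$ for large $n$. Then $D'''$ consists only of the centering term, which is at most $q(X_{t-1})/n$ in absolute value, or $q(X_t)/n$ for the backward sequence. Thus $\sum_{t\le n}|D'''_t|=O(1)$.

The Borel--Cantelli lemma and the triangle inequality for $B_b^{1/2}$ complete the proof.
\end{proof}

We next use the forward--backward martingale decomposition \citep{lz,wu}. For $u\in L^2(\pi)$ and $h=(I-P)u$, the function $d_h(x,y)=u(y)-Pu(x)$ belongs to $\mathcal D$ and satisfies
\begin{equation}\label{eq:fb}
d_h(x,y)+d_h(y,x)=h(x)+h(y),\qquad Ed_h^2=\int\frac{1+x}{1-x}F_h(dx),
\end{equation}
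where $F_h$ is the spectral measure of $h$. Let $u_k=\sum_{i<k}P^if$, so that $(I-P)u_k=f-P^kf$. By (C2) and dominated convergence, $d_{f-P^kf}$ is a Cauchy sequence in $L^2$. Call its limit $d_f$, and put $d_{P^kf}=d_f-d_{f-P^kf}$. Then \eqref{eq:fb} also holds for $h=f$ and $h=P^kf$. Consequently
\begin{equation}\label{eq:dec}
Y_t=D_t+\tfrac12(D^+_t+D^-_t)+\phi(X_t)-\phi(X_{t-1}),\qquad\phi=\tfrac12P^kf-Pu_k .
\end{equation}
Here $D$ is the forward sequence of $d_{f-P^kf}$, and $D^+$ and $D^-$ are the forward and backward sequences of $d_{P^kf}$. As $k\to\infty$, we have $ED_1^2\to\sigma^2$ and $E(D_1^\pm)^2\to0$.

The last two terms of \eqref{eq:dec} telescope. Their contribution $B_{b,n}$ is at most
\[
\frac4b\sum_{t=0}^n\phi(X_t)^2+2\phi(X_0)^2+2\phi(X_n)^2 .
\]
After division by $n$, its maximum over $b\ge K$ has upper limit at most $4\pi(\phi^2)/K$.

By \eqref{eq:dec} and Doob's inequality, $E\max_{t\le n}S_t^2\le Cn$. The Borel--Cantelli lemma along powers of two gives, for each $\eta>0$,
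\begin{equation}\label{eq:S}
\max_{t\le n}S_t^2=o(n^{1+\eta})\quad\mbox{almost surely}.
\end{equation}
Centering at $\bar g$ changes $\{n^{-1}B_{b,n}(Y)\}^{1/2}$ by at most $b^{1/2}|S_n|/n$. This is $o(1)$ almost surely for $b\le n^{1-\ve}$, and $o_p(1)$ for $b\le L_n$.

Part (i) now follows from Lemma \ref{le:as} and the triangle inequality, on letting $n$, $K$ and $k$ tend to infinity in that order.

For (ii), approximate $d_{f-P^kf}$ in $L^2$ by a function in $\mathcal D$ bounded by some $u$, with forward sequence $D'$. Theorem \ref{th:max} controls $D-D'$ and $D^\pm$ uniformly in $b$. By orthogonality,
\[
\|B_{b+1,n}(D')-B_{b,n}(D')\|_2\le2u^2(n/b)^{1/2}.
\]
So $E\max_{b\le L_n}|B_{b,n}(D')-B_{1,n}(D')|\le4u^2(nL_n)^{1/2}=o(n)$. The ergodic theorem handles $B_{1,n}(D')$, and (ii) follows. \qed

\subsection{Proof of Theorem \ref{th:main}}

We first show that the sample autocovariances of the stationary chain cannot be uniformly small. The spectral measure $\mu$ of $(Y_t)$ on $[-\pi,\pi]$ is a mixture of Poisson kernels with mixing measure $F$. It therefore has a positive density.

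\begin{lemma}\label{le:noise}
Let the chain be stationary and satisfy (C1). Put $L=\lceil n^{0.9}\rceil$ and
\[
T_j=\sum_{k\in\{2j,2j+1\}}\ \sum_{s=1}^{n-k}Y_sY_{s+k}.
\]
Almost surely, for all large $n$, fewer than half of the $j\in[L,2L)$ satisfy $|T_j|\le n^{0.11}$.
\end{lemma}

\begin{proof}
{\it A nondegenerate bridge.} The law of $(X_0,X_k,X_{2k})$ tends to $\pi^{\otimes3}$ in total variation, and $g$ is not constant. So there is an $r\ge2$ for which $\mathbf u=(Y_1,\dots,Y_{r-1})$ is not almost surely a function of $(X_0,X_r)$. Let $\mathbf u'$ be a conditionally independent copy of $\mathbf u$ given $(X_0,X_r)$. Choose $\delta\ne0$ in the support of $\mathbf u-\mathbf u'$. Put
\[
\mathbf y_s=(Y_{s+1},\dots,Y_{s+r}),\qquad\psi(a,y)=\sum_{k=1}^{r-1}a_k(y_k+y_{k+1}).
\]
Since $\mu$ has a positive density, $\psi(\delta,\mathbf y_0)$ is not constant. Choose $y^0,y^1$ in the support of $\mathbf y_0$ with $\kappa=\psi(\delta,y^1)-\psi(\delta,y^0)\ne0$.

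Choose balls $\mathcal B,\mathcal B_0,\mathcal B_1$ around $\delta,y^0,y^1$ such that $\psi$ is within $|\kappa|/24$ of $\psi(\delta,y^i)$ on $\mathcal B\times\mathcal B_i$, $i=0,1$. There is a set $\mathcal E$ of values of $(X_0,X_r)$, of positive probability, on which $\Pr(\mathbf u-\mathbf u'\in\mathcal B\mid X_0,X_r)\ge c$.

{\it Sites and types.} Call $t\in[5L,n-5L]$ a \emph{site} if $r$ divides $t$ and $[t,t+r]\subset[6Li,6Li+L]$ for some integer $i$. For large $n$ there are at least $n/(7r)$ sites. Call the times $t+1,\dots,t+r-1$ after a site \emph{free}. Two free times never differ by a number in $[2L,4L)$. Let $\mathcal H$ be generated by the states at all other times. Given $\mathcal H$, the vectors $\mathbf u_t=(Y_{t+1},\dots,Y_{t+r-1})$ at different sites are independent, each with the law of a bridge.

Fix $j_1,j_2,j_3\in[L,2L)$ with pairwise distances at least $\Delta$, where $\Delta>r$ is a constant chosen below. The vector $(T_{j_1},T_{j_2},T_{j_3})$ is an $\mathcal H$-measurable vector plus $\sum_t\zeta_t$, where the sum is over sites and
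\[
\zeta_{t,i}=\psi(\mathbf u_t,\mathbf y_{t+2j_i})+\psi(\mathbf u_t,\mathbf y_{t-2j_i-1}),\qquad i=1,2,3 .
\]
The six vectors $\mathbf y$ here are $\mathcal H$-measurable. A site has \emph{type} $0$ if $(X_t,X_{t+r})\in\mathcal E$ and all six lie in $\mathcal B_0$. It has type $l\in\{1,2,3\}$ if the same holds, except that $\mathbf y_{t+2j_l}\in\mathcal B_1$.

{\it Every type is frequent.} The indicator of a type is a product $\chi_1\cdots\chi_7$. Each factor is a function of a block $(X_s,\dots,X_{s+r})$ and has a positive mean $p_i$ that does not depend on $\Delta$ or $n$. Order the blocks in time. Their starting points are at least $\Delta$ apart. Use the identity
\[
\prod_i\chi_i-\prod_ip_i=\sum_i\Big(\prod_{k<i}\chi_k\Big)(\chi_i-p_i)\prod_{k>i}p_k .
\]
For the block that starts at $s$, split $\chi_i-p_i$ at its conditional expectation given the chain up to time $s+r-\Delta$. The earlier factors are known at that time.

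The conditional expectation is $h_i(X_{s+r-\Delta})$, where $\pi|h_i|\to0$ as $\Delta\to\infty$. By the ergodic theorem, these terms sum over the sites to at most $n\{\pi|h_i|+o(1)\}$ in absolute value, simultaneously for all triples. The remaining terms, taken over one residue class of sites modulo $\Delta$, are bounded martingale differences. By Azuma's inequality and a union bound over at most $n^3$ triples, their sums are almost surely $o(n)$, uniformly in the triple.

Fix $\Delta$ large enough. Then, almost surely for large $n$, every type occurs at no fewer than $cn$ sites, for every admissible triple.

{\it A small-ball bound.} Fix a triple, and work on the $\mathcal H$-measurable event that every type occurs at least $cn$ times. Let $\zeta_t'$ be a conditionally independent copy of $\zeta_t$. At a site of type $l$, with conditional probability at least $c$, each coordinate of $\zeta_t-\zeta_t'$ is within $|\kappa|/12$ of that of
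\[
v_l=2\psi(\delta,y^0)(1,1,1)+\kappa e_l .
\]
Here $e_0=0$ and $e_1,e_2,e_3$ are the unit vectors. For every $\lambda\in\mathbb R^3$, some $l$ satisfies $|\lambda\cdot v_l|\ge|\kappa||\lambda|_\infty/2$. For that $l$, the above event gives
\[
|\kappa||\lambda|_\infty/4\le|\lambda\cdot(\zeta_t-\zeta_t')|\le C|\lambda|_\infty .
\]
So for small $\lambda$ we have $|E(e^{i\lambda\cdot\zeta_t}\mid\mathcal H)|^2\le1-c|\lambda|^2$ at the sites of type $l$. The conditional characteristic function of $\sum_t\zeta_t$ is then at most $\exp(-cn|\lambda|^2)$ in modulus.

The inequality of \cite{esseen} states that a random vector in $\mathbb R^3$ with characteristic function $\varphi$ lies in any given cube of half-width $\rho$ with probability at most $C\rho^3\int_{|\lambda|_\infty\le1/\rho}|\varphi(\lambda)|\,d\lambda$. With $\rho=n^{0.11}$, the conditional probability that $|T_{j_i}|\le\rho$ for all three $i$ is at most $C(\rho/\sqrt n)^3=Cn^{-1.17}$.

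If half of the $j$ satisfy $|T_j|\le\rho$, then at least $(L/4)^3$ admissible triples do so, out of at most $L^3$. By Markov's inequality, the probability that this happens while all types are frequent is at most $Cn^{-1.17}$. This is summable in $n$.
\end{proof}

We now prove the theorem. All statements below hold almost surely.

\medskip\noindent{\bf Step 1: the lower bound.}
This step is due to \cite{geyer}; we include it for completeness. Fix $K$ and $\eta>0$. For large $n$, $|\wh\Gamma_j-\Gamma_j|\le\eta$ for all $j\le K$. The sequence $(\Gamma_j-\Gamma_K-\eta)_+$ is convex, vanishes for $j\ge\min(K,m)$, and lies below $\wh\Gamma_j$ for $j<m$. So
\[
\wh\sigma^2_{\rm conv}\ge-\wh\gamma_0+2\sum_j(\Gamma_j-\Gamma_K-\eta)_+ .
\]
Letting $\eta\to0$ and $K\to\infty$ gives $\liminf\wh\sigma^2_{\rm conv}\ge\sigma^2$.

If every $\Gamma_j$ is positive, then $m\to\infty$, and $V_{\lceil\alpha m\rceil}\ge V_K$ eventually for each $K$. Otherwise $F$ is concentrated at zero, and eventually $V_{\lceil\alpha m\rceil}\ge V_1\to\sigma^2$. In both cases $\liminf V_{\lceil\alpha m\rceil}\ge\sigma^2$. This settles the case $\sigma^2=\infty$. From now on assume (C2).

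\medskip\noindent{\bf Step 2: averaged partial sums.}
Let $\bar V_J=J^{-1}(V_1+\dots+V_J)$. Comparing the weights of the lags gives
\[
\bar V_J=\wh\sigma^2(2J)+J^{-1}\sum_{i<J}\wh\gamma_{2i+1}.
\]
Let $\wh\mu$ be the periodogram measure, whose Fourier coefficients are $\wh\gamma_k$. For $J\ge K$, the last term is at most $\int\min\{1,1/(K|\sin\omega|)\}\,\wh\mu(d\omega)$ in absolute value. The integrand is continuous, $\wh\mu\to\mu$ weakly, and $\mu$ has no atoms. With Theorem \ref{th:unif}(i), this shows that
\begin{equation}\label{eq:avg}
\lim_{K\to\infty}\limsup_{n\to\infty}\max_{K\le J\le n^{0.95}}|\bar V_J-\sigma^2|=0 .
\end{equation}
Since $V_J$ increases in $J$ up to $m$, we also have
\begin{equation}\label{eq:flat}
V_J\le\frac{J'\bar V_{J'}-J\bar V_J}{J'-J}\qquad\mbox{for }J<J'\le m .
\end{equation}
The right side is a flat-top estimator in the sense of \cite{pr}.

\medskip\noindent{\bf Step 3: $m\le4L$ eventually, where $L=\lceil n^{0.9}\rceil$.}
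Suppose that $m>4L$ for some large $n$. By \eqref{eq:avg} and \eqref{eq:flat}, $V_{2L}\le\sigma^2+1$. All $\wh\Gamma_j$ with $j<2L$ are positive, so $\sum_{L\le j<2L}|\wh\Gamma_j|\le C$.

Compute $T_j$ from the coupled stationary chain. Centering at $\bar g$ instead of $\pi g$ changes $n\wh\gamma_k$ by at most $4\max_{t\le n}S_t^2/n$, which is $o(n^{0.01})$ by \eqref{eq:S}. The finitely many observations before the coupling time change the uncentered sums by $O(L)$ in total over the lags $k<4L$, by the ergodic theorem. Hence
\[
\sum_{L\le j<2L}|T_j|\le Cn+O(Ln^{0.01})=O(Ln^{0.1}).
\]
For large $n$ this contradicts Lemma \ref{le:noise}.

\medskip\noindent{\bf Step 4: the upper bound.}
Fix $K$. If $m\le K$, then $V_{\lceil\alpha m\rceil}\le-\wh\gamma_0+2\sum_{j<K}(\wh\Gamma_j)_+$, and the limit of the right side is at most $\sigma^2$. If $m>K$ and $K$ is large, apply \eqref{eq:flat} with $J=\lceil\alpha m\rceil$ and $J'=m$. Then $J'-J\ge(1-\alpha)m/2$, and Step 3 gives
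\[
V_{\lceil\alpha m\rceil}\le\sigma^2+\frac4{1-\alpha}\max_{\alpha K\le J\le n^{0.95}}|\bar V_J-\sigma^2| .
\]
By \eqref{eq:avg}, $\limsup V_{\lceil\alpha m\rceil}\le\sigma^2$. Hence $V_{\lceil\alpha m\rceil}\to\sigma^2$.

Finally, $\min_{j\le k}\wh\Gamma_j\le\wh\Gamma_{\lfloor k/2\rfloor}$. If $m>2K$, this gives
\[
\sum_{2K\le k<m}\min_{j\le k}\wh\Gamma_j\le2\sum_{K\le j<\lceil m/2\rceil}\wh\Gamma_j=V_{\lceil m/2\rceil}-V_K .
\]
So for every value of $m$,
\[
\wh\sigma^2_{\rm mono}\le-\wh\gamma_0+2\sum_{j<2K}(\wh\Gamma_j)_++2\big(V_{\lceil m/2\rceil}-V_K\big)_+ .
\]
The upper limit of the right side is at most $\sigma^2+4\sum_{j\ge K}\Gamma_j$. Let $K\to\infty$. Since $\wh\sigma^2_{\rm conv}\le\wh\sigma^2_{\rm mono}$, Step 1 completes the proof. \qed

\end{document}
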